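\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Hal\'{a}sz's theorem for multiplicative systems]{Hal\'{a}sz's theorem for multiplicative dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the actions of $(\mathbb{N},\cdot)$ on compact metric spaces whose orbits are all equidistributed, without the finite generation hypothesis of Bergelson and Richter. Two conditions are needed: no part of the spectrum may pretend to be $n^{it}$, and an upper bound of sieve type must hold. For uniquely ergodic distal actions the second is superfluous and the first need only be tested on eigenvalues.
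\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By Hal\'{a}sz's theorem \cite{Halasz1968}, a multiplicative function of modulus at most one has mean value zero unless it imitates some $n^{it}$ on the primes. Bergelson and Richter \cite{BR2022} discovered that the case of functions with finitely many values on the primes is an instance of an equidistribution theorem in topological dynamics.

A \emph{multiplicative system} $(Y,S)$ consists of a compact metric space $Y$ and continuous maps $S_n\colon Y\to Y$ with $S_1=\mathrm{id}$ and $S_{mn}=S_m\circ S_n$ for all $m,n\in\mathbb{N}$. Measures on $Y$ will always be Borel probability measures, and $p,q$ will denote primes. We write $\nu(g)=\int g\,\mathrm{d}\nu$ and
$$
A_xg=\frac1x\sum_{n\leq x}g\circ S_n,\qquad x\geq1 .
$$
The system is \emph{equidistributed} with respect to $\nu$ if $A_xg(y)\to\nu(g)$ as $x\to\infty$, for every $g\in C(Y)$ and every $y\in Y$. The measure $\nu$ is then invariant under all the $S_n$, because $A_x(g\circ S_n)(y)=A_xg(S_ny)$.

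\begin{theorem}[{Bergelson and Richter \cite[Theorem B]{BR2022}}]\label{th:BR}
Let $(Y,S)$ be finitely generated, meaning that there are only finitely many distinct maps $S_p$. Suppose that $\nu$ is the only measure that is invariant under $S_p$ for all $p$ outside some set of primes with convergent reciprocal sum. Then $(Y,S)$ is equidistributed with respect to $\nu$.
\end{theorem}

In the discussion following this theorem, Bergelson and Richter raise the problem of extending it to systems that are not finitely generated. They observe that the rotation of the circle by $\log n$ is not equidistributed, whereas other rotations with infinitely many generators are. Finite generation is retained in the mean convergence theorems of \cite{Charamaras,CKT}. General actions are studied in \cite{Frantzikinakis}, but in the measure-preserving setting, which gives no information about a prescribed orbit. As far as we know, rotations, to which Hal\'{a}sz's theorem applies directly, are the only systems with infinitely many generators for which a criterion has been available.

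We give a necessary and sufficient condition for an arbitrary multiplicative system to be equidistributed (Theorem \ref{th:main}). It combines a spectral form of Hal\'{a}sz's condition with an upper bound for averages over sifted integers. The upper bound cannot be omitted in general, but we are able to dispense with it for two classes of systems. A distal system is equidistributed exactly when it is uniquely ergodic and none of its non-trivial eigenvalues imitates an $n^{it}$ (Theorem \ref{th:distal}). If the $S_p$ form an equicontinuous family, the spectral condition turns logarithmic equidistribution into ordinary equidistribution (Theorem \ref{th:equi}); this contains Theorem \ref{th:BR}.

The proof factors each integer into its smooth and rough parts, as in Daboussi's convolution method \cite{Daboussi1984,DI1992}. The smooth part supplies the cancellation, so that only an upper bound is required of the rough part.

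Here is an application to a classical additive function with unbounded values on the primes. Let $\beta(n)$ be the sum of the prime factors of $n$, counted with multiplicity. Alladi and Erd\H{o}s \cite{AE1977} proved that $\beta(n)$ is equidistributed modulo $2$, and Goldfeld \cite{Goldfeld2017} treated every modulus. These qualitative statements correspond to finite cyclic systems in the next result.

\begin{corollary}\label{cor:AE}
Let $T$ be a continuous self-map of a compact metric space $Y$ with a unique invariant measure $\nu$. Then, for all $g\in C(Y)$ and all $y\in Y$,
$$
\sum_{n\leq x}g(T^{\beta(n)}y)=\nu(g)x+o(x).
$$
\end{corollary}

\section{Main theorem and its consequences}\label{sec:main}

Let $\mathbb{T}$ be the unit circle and let $\mathcal{M}$ be the compact group of completely multiplicative functions $\chi\colon\mathbb{N}\to\mathbb{T}$, that is, the dual of the group of positive rationals. We denote by $\mathcal{P}$ the set of those $\chi\in\mathcal{M}$ for which
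\begin{equation}\label{eq:pret}
\sum_p\frac{|\chi(p)-p^{it}|^2}{p}<\infty
\end{equation}
for some $t\in\mathbb{R}$. It is a $\sigma$-compact subgroup of $\mathcal{M}$. If $\nu$ is an invariant measure of $(Y,S)$, Bochner's theorem attaches to each $g\in L^2(\nu)$ a finite positive measure $\sigma_g$ on $\mathcal{M}$, its spectral measure, with
$$
\int_Y (g\circ S_k)\,\overline{(g\circ S_l)}\,\mathrm{d}\nu=\int_{\mathcal{M}}\chi(k)\overline{\chi(l)}\,\mathrm{d}\sigma_g(\chi),\qquad k,l\in\mathbb{N}.
$$
We call $\nu$ \emph{non-pretentious} if $\sigma_g(\mathcal{P})=0$ whenever $\nu(g)=0$.

Let $\mathcal{R}_z$ be the set of positive integers with no prime factor $p\leq z$. Its density is $V(z)=\prod_{p\leq z}(1-1/p)$. For a bounded function $g$ on $Y$ we set
$$
\|g\|_{\ast}=\sup_{y\in Y}\ \sup_{z\geq2}\ \limsup_{x\to\infty}\frac{1}{V(z)x}\sum_{\substack{r\leq x\\ r\in\mathcal{R}_z}}|g(S_ry)| .
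$$
This is a seminorm, it increases with $|g|$, and $\|1\|_\ast=1$. Our main theorem is proved in Section \ref{sec:proof}.

\begin{theorem}\label{th:main}
Let $\nu$ be an invariant measure of a multiplicative system $(Y,S)$. The following statements are equivalent.
\begin{itemize}
\item[(i)] $(Y,S)$ is equidistributed with respect to $\nu$.
\item[(ii)] The measure $\nu$ is non-pretentious and
\begin{equation}\label{eq:upper}
\lim_{\delta\to0^+}\ \sup\left\{\|g\|_\ast:\ g\in C(Y),\ 0\leq g\leq1,\ \nu(g)<\delta\right\}=0 .
\end{equation}
\item[(iii)] $\|A_xg\|_\ast\to0$ as $x\to\infty$, for every $g\in C(Y)$ with $\nu(g)=0$.
\end{itemize}
When they hold, $\|g\|_\ast=\nu(|g|)$ for all $g\in C(Y)$.
\end{theorem}

Condition \eqref{eq:upper} tolerates the loss of constant factors, so it is within reach of an upper bound sieve.

\begin{proof}[Proof of Corollary \ref{cor:AE}]
We check (ii) for $S_n=T^{\beta(n)}$. The Birkhoff averages of a continuous function under $T$ converge uniformly. Hence, if $0\leq g\leq1$ and $\nu(g)<\delta$, Lemma \ref{lem:sieve} below applies to $w(N)=g(T^Ny)$ and gives $\|g\|_\ast\ll\delta^{1/10}$.

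If $\nu(g)=0$, the spectral measure of $g$ with respect to $T$ has no atom at $1$, and $\sigma_g$ is its image under $\lambda\mapsto\lambda^{\beta(\cdot)}$. It therefore suffices to see that $\lambda^{\beta(\cdot)}\notin\mathcal{P}$ for $\lambda\in\mathbb{T}\setminus\{1\}$. If $\lambda$ is a root of unity, Lemma \ref{lem:t0} forces $t=0$ in \eqref{eq:pret}, while $|\lambda^p-1|\gg_\lambda1$ for all large $p$. Otherwise $\sum_{p\leq x}\lambda^p=o(x/\log x)$ by Vinogradov's theorem \cite{Vinogradov}. Partial summation then gives $\sum_{p\leq x}\lambda^pp^{-1-it}=o(\log\log x)$ for each $t$, so \eqref{eq:pret} fails again.
\end{proof}

We next lift equidistribution through isometric extensions, by averaging along the fibers in the manner of Furstenberg \cite{Furstenberg1961}. Let $(\mathbb{N},\cdot)$ act by continuous maps on a compact Hausdorff space $X$, and let a compact group $K$ act continuously on $X$, the two actions commuting. Let $H$ be a closed subgroup of $K$. If the orbit spaces $Y=X/H$ and $Z=X/K$ are metrizable, they are multiplicative systems, and $Y$ is called an \emph{isometric extension} of $Z$. We regard $C(Z)\subset C(Y)\subset C(X)$, and define $E\colon C(X)\to C(Z)$ by $Eg(\omega)=\int_Kg(k\omega)\,\mathrm{d}k$.

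\begin{proposition}\label{prop:lift}
In this situation, suppose that $Z$ is equidistributed with respect to $\nu_Z$, and that the invariant measure on $Y$ given by $\nu(g)=\nu_Z(Eg)$ is non-pretentious. Then $Y$ is equidistributed with respect to $\nu$.
\end{proposition}

\begin{proof}
Let $g\in C(Y)$ have $\nu(g)=0$, and let $\varepsilon>0$. Choose $\phi\in C(K)$ non-negative, with integral $1$, and supported so close to the identity that $\int_K\phi(k)g(k\omega)\,\mathrm{d}k$ differs from $g(\omega)$ by at most $\varepsilon$ for all $\omega\in X$. As $A_x$ commutes with $K$, we get the pointwise inequality
$$
|A_xg|\leq\varepsilon+\|\phi\|_\infty\,E|A_xg| .
$$
The function $E|A_xg|$ belongs to $C(Z)$. By the last assertion of Theorem \ref{th:main}, its seminorm is $\nu_Z(E|A_xg|)=\nu(|A_xg|)$, which tends to $0$ by Lemma \ref{lem:L2}. So $\limsup_{x\to\infty}\|A_xg\|_\ast\leq\varepsilon$, and (iii) holds.
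\end{proof}

A multiplicative system is \emph{distal} if the $S_n$ are homeomorphisms and the group they generate cannot bring two distinct points arbitrarily close together. We use two classical facts about such actions.
\begin{itemize}
\item[(D1)] A distal system is a disjoint union of minimal sets. A minimal one has factors $Y_\alpha$, indexed by the ordinals $\alpha\leq\alpha_0$, such that $Y_0$ is a point, $Y_{\alpha_0}=Y$, each $Y_{\alpha+1}$ is an isometric extension of $Y_\alpha$, and $Y_\alpha$ is the inverse limit of its predecessors when $\alpha$ is a limit ordinal (\cite{Furstenberg1963}; see also \cite{Auslander}).
\item[(D2)] If $\nu$ is an ergodic invariant measure of a distal system and $\mathcal{B}$ is an invariant sub-$\sigma$-algebra that is non-trivial modulo $\nu$, then $L^2(\mathcal{B},\nu)$ contains a non-constant eigenfunction (\cite{Zimmer1976}; see also \cite[Chapter 10]{Glasner}).
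\end{itemize}

\begin{theorem}\label{th:distal}
A distal multiplicative system is equidistributed with respect to $\nu$ if and only if $\nu$ is its only invariant measure and there are no $\chi\in\mathcal{P}$ and non-constant $f\in L^2(\nu)$ with
\begin{equation}\label{eq:eigen}
f\circ S_n=\chi(n)f\qquad\mbox{for all }n\in\mathbb{N}.
\end{equation}
\end{theorem}

\begin{proof}
Assume equidistribution. Integrating $A_xg\to\nu(g)$ against an invariant measure shows that this measure is $\nu$. If \eqref{eq:eigen} holds with $\chi\in\mathcal{P}$, the spectral measure of $f-\nu(f)$ is concentrated at $\chi$. Since $\nu$ is non-pretentious by Theorem \ref{th:main}, $f$ is constant.

Conversely, assume both conditions. The $\sigma$-algebra $\mathcal{B}$ of Lemma \ref{lem:factor} is trivial, for otherwise (D2) would supply a non-constant solution of \eqref{eq:eigen} with $\chi\in\mathcal{P}$. Thus $\nu$ is non-pretentious. Every minimal set carries an invariant measure, so the system is minimal and (D1) applies. The acting group being abelian, invariant measures lift from $Y_\alpha$ to $Y$. Hence the image $\nu_\alpha$ of $\nu$ is the only invariant measure of $Y_\alpha$, and it is non-pretentious because $\nu$ is.

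We show by transfinite induction that $Y_\alpha$ is equidistributed. At a successor ordinal the measure in Proposition \ref{prop:lift} must be $\nu_{\alpha+1}$, so that proposition applies. At a limit ordinal $\alpha$ it is enough to note that $\bigcup_{\alpha'<\alpha}C(Y_{\alpha'})$ is dense in $C(Y_\alpha)$.
\end{proof}

On nilmanifolds the criterion involves nothing but sums over primes. Let $G$ be a connected, simply connected nilpotent Lie group with a lattice $\Lambda$. A \emph{horizontal character} is a continuous homomorphism $G\to\mathbb{T}$ that is trivial on $\Lambda$.

\begin{corollary}\label{cor:nil}
Let $b\colon\mathbb{N}\to G$ satisfy $b(mn)=b(m)b(n)$ for all $m,n$. The system $S_ny=b(n)y$ on $G/\Lambda$ is equidistributed with respect to Haar measure if and only if $\eta\circ b\notin\mathcal{P}$ for every horizontal character $\eta\neq1$.
\end{corollary}

\begin{proof}
Necessity follows from Hal\'{a}sz's theorem, recalled in Section \ref{sec:aux}, and so does sufficiency when $G$ is abelian. For the general case we adapt Parry's commutator argument \cite{Parry1970}. Let $G=G_1\supset\dots\supset G_s\supsetneq G_{s+1}=\{1\}$ be the lower central series, with $s\geq2$. Each $G_j$ is closed and connected, and $\Lambda\cap G_j$ is cocompact in it. The torus $K=G_s/(\Lambda\cap G_s)$ acts on $G/\Lambda$ and commutes with $S$. By induction on $s$, the quotient by $K$ is equidistributed.

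By Proposition \ref{prop:lift}, we only have to show that the space $\mathcal{H}$ of Lemma \ref{lem:factor}, formed with Haar measure, consists of constants. This space is invariant under $K$, and its $K$-invariant elements are constant by Theorem \ref{th:main} applied to the quotient. It remains to consider $f\in\mathcal{H}\setminus\{0\}$ with $f(ky)=\xi(k)f(y)$ for $k\in G_s$, where $\xi$ is a character of $K$, and to prove that $\xi=1$.

For $c\in G_{s-1}$ put $f_c(y)=f(cy)$ and $\eta_c(h)=\xi(chc^{-1}h^{-1})$. Since $G_s$ is central, $\eta_c(h)$ is multiplicative both in $c$ and in $h\in G$. We have
$$
f_c(S_ny)=\eta_c(b(n))\,(f\circ S_n)(cy),
$$
so $\sigma_{f_c}$ is concentrated on the coset $(\eta_c\circ b)\mathcal{P}$. For $c$ near the identity, $f_c$ is not orthogonal to $f$. Their spectral measures are then not mutually singular, and therefore $\eta_c\circ b\in\mathcal{P}$. As $G_{s-1}$ is connected and $\mathcal{P}$ is a group, this holds for every $c\in G_{s-1}$. When $c\in\Lambda\cap G_{s-1}$, the character $\eta_c$ is horizontal, hence trivial. The continuous homomorphism $c\mapsto\eta_c$ thus has compact image in the group of characters of $G$, which is a real vector space. So all $\eta_c$ are trivial, and $\xi=1$.
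\end{proof}

Our second class of systems is obtained on replacing the finiteness assumption of Theorem \ref{th:BR} by a compactness assumption. It concerns only the generators, which need not be invertible.

\begin{theorem}\label{th:equi}
Suppose that the maps $S_p$ form an equicontinuous family, and let $\nu$ be invariant. Then $(Y,S)$ is equidistributed with respect to $\nu$ if and only if $\nu$ is non-pretentious and
\begin{equation}\label{eq:log}
\lim_{x\to\infty}\frac1{\log x}\sum_{n\leq x}\frac{g(S_ny)}{n}=\nu(g)\qquad\mbox{for all }g\in C(Y),\ y\in Y.
\end{equation}
Moreover, \eqref{eq:log} holds if $\nu$ is the only measure $\rho$ such that
\begin{equation}\label{eq:almostinv}
\sum_p\frac{|\rho(g\circ S_p)-\rho(g)|^2}{p}<\infty\qquad\mbox{for all }g\in C(Y).
\end{equation}
\end{theorem}

\begin{proof}
Necessity follows from Theorem \ref{th:main} and partial summation. For sufficiency, take a continuous $F\geq0$ and set $F^\sharp=\sup_pF\circ S_p$, which is continuous by equicontinuity. We insert $\log r=\sum_{p^k\mid r}\log p$. The terms with $k\geq2$ contribute $O(x)$, and $\sum_{r\leq x}\log(x/r)\leq x$. Chebyshev's bound $\sum_{p\leq u}\log p\leq2u$ therefore yields
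\begin{align*}
\log x\sum_{\substack{r\leq x\\ r\in\mathcal{R}_z}}F(S_ry)&\leq\sum_{\substack{m\leq x\\ m\in\mathcal{R}_z}}\ \sum_{p\leq x/m}F(S_pS_my)\log p+O(x)\\
&\leq2x\sum_{\substack{m\leq x\\ m\in\mathcal{R}_z}}\frac{F^\sharp(S_my)}{m}+O(x).
\end{align*}
By inclusion-exclusion and \eqref{eq:log}, the last sum is $(V(z)\nu(F^\sharp)+o(1))\log x$. Thus $\|F\|_\ast\leq2\nu(F^\sharp)$.

Now let $g\in C(Y)$ have $\nu(g)=0$, and let $\varepsilon>0$. By the Arzel\`{a}--Ascoli theorem there are primes $p_1,\dots,p_N$ such that each $g\circ S_p$ is uniformly within $\varepsilon$ of some $g\circ S_{p_i}$. For every $x$ we then have $|A_xg|^\sharp\leq\varepsilon+\sum_{i\leq N}|A_xg|\circ S_{p_i}$, whence
$$
\|A_xg\|_\ast\leq2\varepsilon+2N\nu(|A_xg|).
$$
As $N$ does not depend on $x$, Lemma \ref{lem:L2} gives statement (iii) of Theorem \ref{th:main}.

The final assertion is a form of Elliott's dual Tur\'{a}n--Kubilius inequality \cite[Chapter 4]{Elliott}. Suppose that, for some $y$ and along some sequence of $x$, the averages in \eqref{eq:log} tend to $\rho(g)$ for all $g\in C(Y)$. The periodic functions $e_p(n)=(p1_{p\mid n}-1)/\sqrt{p-1}$ are orthonormal for the logarithmic mean. Along our sequence, the logarithmic mean of $g(S_ny)e_p(n)$ is $(\rho(g\circ S_p)-\rho(g))/\sqrt{p-1}$. Bessel's inequality gives \eqref{eq:almostinv}, so $\rho=\nu$.
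\end{proof}

The next corollary applies, for example, to the horocycle flow of a compact hyperbolic surface, which is mixing and uniquely ergodic \cite{Furstenberg1973}.

\begin{corollary}\label{cor:flow}
Let $(T_u)_{u\in\mathbb{R}}$ be a continuous flow on $Y$ that has a unique invariant measure $\nu$ and is weakly mixing. Let $a$ be a real completely additive function with $a(p)\ll1$ and $\sum_pa(p)^2/p=\infty$. Then $S_n=T_{a(n)}$ is equidistributed with respect to $\nu$.
\end{corollary}

\begin{proof}
The $S_p$ are equicontinuous. If $0<|\alpha|\sup_p|a(p)|\leq1$, Lemma \ref{lem:t0} and the divergence hypothesis show that $e^{i\alpha a}\notin\mathcal{P}$. So $\{\alpha\in\mathbb{R}:e^{i\alpha a}\in\mathcal{P}\}$ is a discrete subgroup of $\mathbb{R}$. Functions of mean zero have continuous spectral measures for the flow, hence $\nu$ is non-pretentious.

Let $\rho$ satisfy \eqref{eq:almostinv}; we must prove $\rho=\nu$. By compactness there is $\tau\in\mathbb{R}$ such that $\sum_{|a(p)-\tau|<\varepsilon}a(p)^2/p=\infty$ for all $\varepsilon>0$. If $\tau\neq0$, then \eqref{eq:almostinv} and continuity show that $\rho$ is $T_\tau$-invariant. The average of the measures $T_u\rho$ over $u$ between $0$ and $\tau$ is then flow-invariant, so it equals $\nu$. Weak mixing makes $\nu$ an extreme $T_\tau$-invariant measure, and so $\rho=\nu$. If $\tau=0$, consider the functions $g=\int\phi(u)\,h\circ T_u\,\mathrm{d}u$ with $\phi\in C^1_c(\mathbb{R})$ and $h\in C(Y)$. For each of them $u\mapsto\rho(g\circ T_u)$ is differentiable, and \eqref{eq:almostinv} forces its derivative at $0$ to vanish. These $g$ form a dense flow-invariant set, so $\rho$ is flow-invariant and again $\rho=\nu$.
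\end{proof}

\begin{remark}
Theorem \ref{th:BR} follows from Theorem \ref{th:equi}. Under its hypotheses, call $p$ frequent if the primes $q$ with $S_q=S_p$ have divergent reciprocal sum. The other primes have convergent reciprocal sum. So a measure that is invariant under $S_p$ for all frequent $p$ equals $\nu$. This covers every $\rho$ satisfying \eqref{eq:almostinv}, and it shows that $\nu$ is invariant, since invariant measures exist.

Next let $\nu(g)=0$. For $\sigma_g$-almost every $\chi$ we have $\chi(p)=\chi(q)$ whenever $S_p=S_q$. If such a $\chi$ lies in $\mathcal{P}$, then $t=0$ by Lemma \ref{lem:t0}, and so $\chi(p)=1$ for all frequent $p$. The set of these $\chi$ is $\sigma_g$-null by the mean ergodic theorem, because $\nu$ is ergodic for the semigroup generated by the frequent $S_p$. Hence $\nu$ is non-pretentious.
\end{remark}

\section{Auxiliary spectral and sieve estimates}\label{sec:aux}

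We need Hal\'{a}sz's theorem in the following form \cite[Chapter III.4]{Tenenbaum}. Let $h$ be completely multiplicative with $|h|\leq1$. If $\sum_p(1-\Re(h(p)p^{-it}))/p$ converges for some real $t$, then
\begin{equation}\label{eq:Halasz}
\frac1x\sum_{n\leq x}h(n)=\frac{x^{it}}{1+it}\prod_{p\leq x}\frac{1-p^{-1}}{1-h(p)p^{-1-it}}+o(1).
\end{equation}
If there is no such $t$, the left-hand side is $o(1)$. The logarithm of the modulus of the $p$-th factor in \eqref{eq:Halasz} is $-(1-\Re(h(p)p^{-it}))/p+O(p^{-2})$. The product of these moduli thus converges to a positive number.

\begin{lemma}\label{lem:L2}
An invariant measure $\nu$ is non-pretentious if and only if $A_xg\to0$ in $L^2(\nu)$ for every $g\in C(Y)$ with $\nu(g)=0$.
\end{lemma}

\begin{proof}
The $A_x$ are contractions of $L^2(\nu)$, so we may equally allow all $g\in L^2(\nu)$ with $\nu(g)=0$. We have
$$
\|A_xg\|_2^2=\int_{\mathcal{M}}\Big|\frac1x\sum_{n\leq x}\chi(n)\Big|^2\mathrm{d}\sigma_g(\chi).
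$$
The integrand converges boundedly to a function that is positive on $\mathcal{P}$ and zero elsewhere.
\end{proof}

The pretentious part of the spectrum comes from a factor. A statement of this kind, with Dirichlet characters allowed besides $n^{it}$, is due to Frantzikinakis \cite{Frantzikinakis}.

\begin{lemma}\label{lem:factor}
Suppose that the $S_n$ are homeomorphisms and that $\nu$ is invariant. Let $\mathcal{H}$ be the space of $f\in L^2(\nu)$ with $\sigma_f(\mathcal{M}\setminus\mathcal{P})=0$. Then $\mathcal{H}=L^2(\mathcal{B},\nu)$ for an invariant sub-$\sigma$-algebra $\mathcal{B}$, and $\nu$ is non-pretentious if and only if $\mathcal{H}$ consists of constants.
\end{lemma}

\begin{proof}
The space $\mathcal{H}$ is the range of the spectral projection associated with $\mathcal{P}$. So it is closed and invariant, it contains the constants, and $\sigma_g(\mathcal{P})=0$ exactly when $g\perp\mathcal{H}$. This proves the last assertion.

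Let $I=\mathcal{R}_z\cap(x,x+x/z]$, so that $|I|\sim V(z)x/z$ as $x\to\infty$. We apply Hal\'{a}sz's theorem to $\chi1_{\mathcal{R}_z}$ at both endpoints. If $\chi\notin\mathcal{P}$, the average of $\chi$ over $I$ tends to $0$. If $\chi$ satisfies \eqref{eq:pret}, its modulus tends to
$$
\left|\frac{(1+1/z)^{1+it}-1}{(1+it)/z}\right|\ \prod_{p>z}\frac{1-p^{-1}}{|1-\chi(p)p^{-1-it}|},
$$
and this expression tends to $1$ as $z\to\infty$. By bounded convergence,
$$
\lim_{z\to\infty}\lim_{x\to\infty}\frac1{|I|^2}\sum_{m,n\in I}\|f\circ S_m-f\circ S_n\|_2^2=2\sigma_f(\mathcal{M}\setminus\mathcal{P}).
$$
The left-hand side does not increase when $f$ is replaced by $\overline{f}$ or by $|f|$. Hence $\mathcal{H}$ is a closed sublattice of $L^2(\nu)$ containing the constants, and every such space has the form $L^2(\mathcal{B},\nu)$.
\end{proof}

\begin{lemma}\label{lem:t0}
Suppose that \eqref{eq:pret} holds and that, for some $k\in\mathbb{N}$, we have $\Re(\chi(p)^k)\geq1/2$ for all $p$. Then $t=0$. Such a $k$ exists whenever $\chi$ takes finitely many values on the primes.
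\end{lemma}

\begin{proof}
Since $|\chi(p)^k-p^{ikt}|\leq k|\chi(p)-p^{it}|$, the Cauchy--Schwarz inequality gives
$$
\Re\sum_{p\leq x}p^{ikt-1}\geq\tfrac12\log\log x-O\big(\sqrt{\log\log x}\,\big).
$$
For $t\neq0$ the left-hand side is bounded, by the prime number theorem. The second assertion is Dirichlet's approximation theorem.
\end{proof}

The remaining lemma is the upper bound used for Corollary \ref{cor:AE}.

\begin{lemma}\label{lem:sieve}
Let $\delta>0$ and let $w\colon\mathbb{N}\cup\{0\}\to[0,1]$ satisfy $\sum_{1\leq N\leq L}w(N+h)\leq\delta L$ for all integers $h\geq0$ and all $L\geq L_0$. Then, for every $z\geq2$,
$$
\limsup_{x\to\infty}\frac1{V(z)x}\sum_{\substack{r\leq x\\ r\in\mathcal{R}_z}}w(\beta(r))\ll\delta^{1/10},
$$
with an absolute implied constant.
\end{lemma}

\begin{proof}
We may assume that $\kappa=\delta^{1/5}\leq1/4$. The letters $r,m$ range over $\mathcal{R}_z$, and $x$ is large in terms of $z$, $\delta$ and $L_0$. We use repeatedly that $\sum_{m\leq u}1/m\sim V(z)\log u$.

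We first discard the $r\leq x$ with fewer than two prime factors exceeding $x^\kappa$, counted with multiplicity. Let $r'$ be the largest divisor of $r$ composed of primes $p\leq x^\kappa$. Then
$$
\sum_{r\leq x}\log r'\ll V(z)x\sum_{p\leq x^\kappa}\frac{\log p}{p}+x\ll\kappa V(z)x\log x,
$$
so $r'>x^{\sqrt\kappa}$ for only $O(\sqrt\kappa\,V(z)x)$ values of $r$. The other discarded integers have the form $m$ or $mp$ with $m\leq x^{\sqrt\kappa}\leq\sqrt{x}$. Their number is
$$
\ll\sum_{m\leq x^{\sqrt\kappa}}\frac{x}{m\log x}\ll\sqrt\kappa\,V(z)x .
$$

Every remaining $r$ can be written as $mpq$ with $p\geq q>x^\kappa$. Fix $m$ and a range $Q<q\leq2Q$, where $Q=2^jx^\kappa$ and $j\geq0$. Then $p+q\leq L=2x/(mQ)$, and we may suppose $L\geq x^\kappa$. Sifting $q(N-q)$ by the primes up to $\sqrt{Q}$ (see \cite[Theorem 2.2]{HR}) shows that any $N$ has $O(NQ/(\varphi(N)\log^2Q))$ representations as such a sum $p+q$. We combine this with $\sum_{N\leq L}(N/\varphi(N))^2\ll L$ and the Cauchy--Schwarz inequality to obtain
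$$
\sum_{p,q}w(p+q+\beta(m))\ll\frac{Q}{\kappa^2\log^2x}\sum_{N\leq L}\frac{N}{\varphi(N)}\,w(N+\beta(m))\ll\frac{\sqrt\delta\,x}{\kappa^2m\log^2x}.
$$
Summing over $m\leq x$ and the $O(\log x)$ values of $Q$ gives $O(\sqrt\delta\,\kappa^{-2}V(z)x)$. Both $\sqrt\kappa$ and $\sqrt\delta\,\kappa^{-2}$ equal $\delta^{1/10}$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Two of the implications are quick. Assume (i). Bounded convergence and Lemma \ref{lem:L2} show that $\nu$ is non-pretentious. Let $\mu$ be the M\"{o}bius function and $P=\prod_{p\leq z}p$. For $g\in C(Y)$ and $x\geq P$,
$$
\frac1x\sum_{\substack{r\leq x\\ r\in\mathcal{R}_z}}|g(S_ry)|=\sum_{d\mid P}\frac{\mu(d)}{d}\,(A_{x/d}|g|)(S_dy),
$$
which tends to $V(z)\nu(|g|)$. So $\|g\|_\ast=\nu(|g|)$, and (ii) follows. Assume now (ii), and let $g\in C(Y)$ have $\nu(g)=0$ and $|g|\leq1$. Then $0\leq|A_xg|\leq1$, and $\nu(|A_xg|)\to0$ by Lemma \ref{lem:L2}. Thus \eqref{eq:upper} gives (iii).

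The rest of the section deduces (i) from (iii). We fix $y\in Y$ and $g\in C(Y)$ with $\nu(g)=0$ and $|g|\leq1$, and have to prove that $A_xg(y)\to0$.

We begin by making (iii) uniform over dyadic ranges. Put
$$
M_j=\sup_{2^j\leq u<2^{j+1}}|A_ug|,\qquad j\geq0.
$$
For $1\leq u\leq v$ one has $|A_vg-A_ug|\leq(2(v-u)+1)/u$. Consequently, for each $L\in\mathbb{N}$,
$$
M_j\leq\sum_{0\leq i<L}|A_{2^j(1+i/L)}g|+\frac2L+\frac1{2^j}.
$$
We take seminorms and let $j\to\infty$ with $L$ fixed. Since $L$ is arbitrary, (iii) implies
\begin{equation}\label{eq:Mj}
\lim_{j\to\infty}\|M_j\|_\ast=0 .
\end{equation}

Let $U\geq1$ and $z\geq8$, and set $W=z^U$. Write $\mathcal{S}_z$ for the set of positive integers all of whose prime factors are at most $z$. Every $n$ is uniquely a product $mr$ with $m\in\mathcal{S}_z$ and $r\in\mathcal{R}_z$. We decompose
$$
\sum_{n\leq x}g(S_ny)=\Sigma_1+\Sigma_2,
$$
where $\Sigma_1$ contains the terms with $r\leq x/W$ and $\Sigma_2$ those with $r>x/W$. All implied constants below are absolute.

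For $\Sigma_1$ we count terms. Each $m$ occurs only with $r\leq x/\max(m,W)$. The series $\sum_{m\in\mathcal{S}_z}1/m$ converges, so dominated convergence gives
$$
\limsup_{x\to\infty}\frac{|\Sigma_1|}{x}\leq V(z)\sum_{m\in\mathcal{S}_z}\frac1{\max(m,W)} .
$$
We use Rankin's trick with $\theta=1/\log z\leq1/2$. We have $\max(m,W)\geq m^{1-\theta}W^\theta=m^{1-\theta}e^U$, and $p^\theta-1\ll\theta\log p$ for $p\leq z$. Hence
\begin{equation}\label{eq:S1}
\limsup_{x\to\infty}\frac{|\Sigma_1|}{x}\leq e^{-U}\prod_{p\leq z}\frac{1-p^{-1}}{1-p^{\theta-1}}=e^{-U}\prod_{p\leq z}\left(1+O\Big(\frac{\theta\log p}{p}\Big)\right)\ll e^{-U}.
\end{equation}

In $\Sigma_2$ we remove the condition $m\in\mathcal{S}_z$ by means of the identity
$$
1_{\mathcal{S}_z}(m)=\sum_{\substack{d\mid m\\ d\in\mathcal{R}_z}}\mu(d).
$$
This expresses $\Sigma_2$ through complete averages of bounded length:
$$
\Sigma_2=\sum_{\substack{d\leq W\\ d\in\mathcal{R}_z}}\mu(d)\sum_{\substack{x/W<r\leq x/d\\ r\in\mathcal{R}_z}}\frac{x}{dr}\,(A_{x/(dr)}g)(S_rS_dy).
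$$
Here $1\leq x/(dr)<W$. Grouping the terms with $2^j\leq x/(dr)<2^{j+1}$, we find
$$
|\Sigma_2|\leq\sum_{\substack{d\leq W\\ d\in\mathcal{R}_z}}\ \sum_{1\leq2^j\leq W}2^{j+1}\sum_{\substack{r\leq x/(2^jd)\\ r\in\mathcal{R}_z}}M_j(S_rS_dy).
$$
The ranges of $d$ and $j$ do not depend on $x$. By the definition of the seminorm, used at the point $S_dy$, the innermost sum is at most $(\|M_j\|_\ast+o(1))V(z)x/(2^jd)$. Mertens' estimate gives
$$
\sum_{\substack{d\leq W\\ d\in\mathcal{R}_z}}\frac1d\leq\frac{V(z)}{V(W)}\ll U\qquad\mbox{and}\qquad V(z)\ll\frac1{\log z}=\frac{U}{\log W}.
$$
Together with \eqref{eq:S1}, these bounds yield
$$
\limsup_{x\to\infty}|A_xg(y)|\ll e^{-U}+\frac{U^2}{\log W}\sum_{1\leq2^j\leq W}\|M_j\|_\ast .
$$
For fixed $U$, the last term tends to $0$ as $z\to\infty$, by \eqref{eq:Mj}. The limit superior is therefore $O(e^{-U})$ for every $U$, so it vanishes. The proof of Theorem \ref{th:main} is complete.

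\begin{remark}
Condition \eqref{eq:upper} cannot be dropped from Theorem \ref{th:main}, nor distality from Theorem \ref{th:distal}, even if every single $S_p$ is uniquely ergodic. Let $T$ be the time-one map of the horocycle flow of a compact hyperbolic surface. It is minimal and mixing, and all its positive powers have the same unique invariant measure $\nu$. Fix $y$ and an open neighborhood $O$ of $y$ with $\nu(\overline{O})<6/\pi^2$.

We define a completely additive $a$ recursively. Given its values at the primes $q<p$, choose an integer $a(p)>p\sum_{q<p}a(q)$ for which $T^{a(p)}y$ is so close to $y$ that $T^{a(n)}y\in O$ for all $n\mid\prod_{q\leq p}q$. With $S_n=T^{a(n)}$, we have $S_ny\in O$ for every squarefree $n$, so this orbit is not equidistributed.

However, $\nu$ is non-pretentious. For all but $o(x^2)$ pairs $m,n\leq x$, the largest prime factor $p$ of $mn$ exceeds $2\log x/\log2$ and divides only one of $m,n$. No exponent in $m$ or $n$ exceeds $\log x/\log2$, so $|a(m)-a(n)|\geq a(p)/2$ for these pairs. As $a(p)\to\infty$, mixing gives $\|A_xg\|_2\to0$ whenever $\nu(g)=0$, and Lemma \ref{lem:L2} applies.
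\end{remark}

\end{document}
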